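\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short Proofs for Networks of Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Babaioff, Blumrosen and Nisan studied price competition on a graph whose nodes are sellers and whose edges are buyers of two complementary goods. Their main theorem bounds the maximum welfare by $2(w+1+\ln d)$ times the revenue of any non-malicious equilibrium, where $w$ is the arboricity and $d$ is the maximum degree. We prove it by summing one identity over the edges. The proof also removes the factor $2$, gives a bound that is tight up to an additive $o(1)$ for fixed $w$ and growing $d$, and extends with no loss to bundles of any size. We also give a short proof of their companion theorem, that best replies lead to such an equilibrium in every tree.
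\end{abstract}

\section{Introduction}

When a buyer needs the goods of two sellers, whatever one of them charges is no longer available to the other. This conflict goes back to Cournot's producers of copper and zinc~\cite{Cournot}. Babaioff, Blumrosen and Nisan~\cite{BBN16} placed it on a network: each node is a seller who posts one price, and each edge is a buyer who wants the goods at both of its ends. How much of the buyers' total value do the sellers collect in equilibrium?

Possibly nothing, since two sellers with prohibitive prices leave each other no reason to come down. An equilibrium is called \emph{non-malicious} if the sellers who earn nothing ask for nothing. The main theorem of~\cite{BBN16} (Theorem~4.1 in the arXiv version) says that such an equilibrium collects at least a $\frac{1}{2(w+1+\ln d)}$ fraction of the total value. Here $d$ is the maximum degree, and the \emph{arboricity} $w$ is the least number of forests that partition the edges.

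\vspace{2mm}

\noindent\textbf{Our Results:}\\
We give a simpler proof of this theorem, with a better constant. Let $H_d=\sum_{k=1}^d 1/k\le 1+\ln d$.

\vspace{2mm}

\noindent\textbf{Theorem:} \emph{The maximum welfare is at most $w+H_d$ times the revenue of any non-malicious equilibrium.}

\vspace{2mm}

The proof in~\cite{BBN16} compares the two prices on each edge with half of its value, classifies the edges accordingly, and bounds each class by a separate argument. We show that no classification is needed. Once the forests are rooted, the value of every edge is exactly the price of the child plus what that price leaves for the parent. The first parts add up to at most $w$ times the revenue, and the second parts to at most $H_d$ times the revenue.

This accounting loses almost nothing: an example shows that the factor cannot be lowered below $w+H_{d-2w}$. It also gives the same factor $w+H_d$ for hyper-graphs, where the bound of~\cite{BBN16} grows linearly with the size of the largest bundle (Appendix~\ref{app:hyper}).

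To obtain a ``Price of Stability'' result for trees, \cite{BBN16} combine their bound with a convergence theorem (their Theorem~6.1). We give a short proof of this theorem as well.

\vspace{2mm}

\noindent\textbf{Theorem:} \emph{From any prices on a tree, some finite sequence of best replies reaches a non-malicious equilibrium.}

\vspace{2mm}

The original proof uses a strengthened induction, a threshold description of the best replies of a leaf, and five cases for a local minimum of the leaf's price. We replace these by showing that, in an endless run, one seller's price would decrease forever within a finite set.

\vspace{2mm}

\noindent\textbf{Related Literature:}\\
The only earlier proofs of these theorems that we know are those of~\cite{BBN16}, and ours reuse several of their ideas. Their revenue bound already roots the forests, bounds prices by revenues, and uses the standard harmonic estimate for a single posted price (see, e.g.,~\cite{GHKSW06}). Our contribution is to apply the two estimates to two parts of every edge instead of two classes of edges. Covering a value by the price that a player faces plus the surplus left to her is familiar from the analysis of auctions, as in the smoothness framework of Syrgkanis and Tardos~\cite{ST13} and the value covering of Hartline, Hoy and Taggart~\cite{HHT14}.

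For trees, our order of play is essentially the recursion of~\cite{BBN16}, unrolled. They also observe that a neighbor is not disturbed by a move that makes the common edge tight, or by a raise that does not affect its sale, and that only finitely many other prices can arise. The new step is monotonicity. Every fact that we use is proved below.

A later paper by the same authors~\cite{BBN17} treats two sellers of complements who face a general demand curve. Other models of price competition on networks involve substitutes~\cite{BLN13} or limited capacities~\cite{CR08}.

\section{Model}

We use the model of~\cite{BBN16}. The sellers are the nodes of a finite graph with a non-empty set $E$ of edges; parallel edges are allowed. An edge $e=(i,j)$ is a buyer with value $v_e\ge 0$. Each seller $i$ chooses a price $p_i\ge 0$. The edge $e$ is \emph{sold} if $p_i+p_j\le v_e$, and \emph{tight} if equality holds. The \emph{slack} of $i$ on $e$ is $v_e-p_j$, which may be negative. Thus $e$ is sold exactly when $p_i$ is at most this slack.

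The \emph{revenue} $r_i$ of seller $i$ is $p_i$ times the number of her sold edges. (An infinite price is allowed and earns $0$.) We write $r=\sum_i r_i$ for the total revenue and $W=\sum_{e\in E}v_e$ for the \emph{maximum welfare}. A \emph{best reply} is a price that maximizes a seller's revenue when the other prices are held fixed. In a \emph{Nash equilibrium (NE)}, all prices are best replies.

\vspace{2mm}

\noindent\textbf{Non Malicious Equilibria:}
A NE is \emph{non-malicious} if $r_i=0$ implies $p_i=0$ for every $i$. A seller with positive revenue sells at least one edge, so in such an equilibrium $p_i\le r_i$ for all $i$.

\section{A Positive Result}

We now prove the main theorem.

\begin{theorem}
\label{thm:main}
Every non-malicious NE in a graph of arboricity $w$ and maximum degree $d$ satisfies
\[
W\le (w+H_d)\, r\le (w+1+\ln d)\, r .
\]
\end{theorem}

\begin{proof}
Partition the edges into $w$ forests and root every tree. For an edge $e$ with parent end $i$ and child end $j$, write
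\[
v_e=p_j+(v_e-p_j),
\]
and sum over all edges. A seller is the child end of at most one edge per forest, so the first terms total at most $w\sum_j p_j\le w r$.

The second terms are slacks of parents. Let $s_1\ge\dots\ge s_m$, with $m\le d$, be those of seller $i$. If $s_k>0$, she could sell at least $k$ edges at price $s_k$. Hence in equilibrium $s_k\le r_i/k$ for every $k$, and the second terms total at most $\sum_i H_d\, r_i=H_d\, r$.
\end{proof}

As noted in~\cite{BBN16}, one may also allow buyers who want a single good. The same proof covers them: the seller of that good is the parent, the first term is absent, and the slack is the whole value.

\section{An Impossibility Result}

The two estimates in the proof can be nearly exact at the same time. The following example combines the ideas behind the clique and the harmonic star of~\cite{BBN16}.

\begin{proposition}
For all integers $w\ge1$ and $d>2w$ and every $\epsilon>0$, some simple graph of arboricity $w$ and maximum degree $d$ has a non-malicious NE with $W/r\ge w+H_{d-2w}-\epsilon$.
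\end{proposition}

\begin{proof}
Take \emph{core} sellers $1,\dots,n$, with $n$ large, and join $i$ and $j$ by an edge of value $1$ whenever $1\le j-i\le w$. Attach $m=d-2w$ new leaves to each core seller, by edges of values $1,\frac12,\dots,\frac1m$. The maximum degree is $d$. The core edges with a given difference $j-i$ form a forest, and the leaf edges can be added to any one of these $w$ forests. Fewer forests do not suffice, as the core has $wn-\binom{w+1}{2}>(w-1)(n-1)$ edges.

Let the core sellers price at $1$ and the leaves at $0$. A leaf has no positive slack, so she cannot earn anything. A core seller earns $1$. Her positive slacks are $1,\frac12,\dots,\frac1m$, so a price $x>0$ sells at most $1/x$ edges and earns at most $1$. This is therefore a non-malicious NE, with $r=n$ and $W/r=w+H_m-\binom{w+1}{2}/n$.
\end{proof}

Since $H_d-H_{d-2w}\le 2w/(d-2w)$, for fixed $w$ the worst-case ratio $W/r$ is $w+H_d-o(1)$ as $d\to\infty$.

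\section{Best Reply Dynamics}

We turn to convergence in trees. Call a seller \emph{content} if her price is a best reply, and is $0$ in case her revenue is $0$. The non-malicious equilibria are the price vectors at which everyone is content. In a \emph{move}, a seller who is not content switches to a price that makes her content.

A seller with positive revenue and no tight edge gains by raising her price to the nearest slack above it. As she has finitely many slacks, a seller who is not content always has a move, and every move either ends at price $0$ or makes one of her edges tight.

Root the tree and order the sellers so that parents precede their children. The dynamics has one rule: \emph{the first seller who is not content moves.} If she has several possible moves, she may choose any of them.

\begin{theorem}
\label{thm:trees}
On any tree and from any initial prices, this dynamics reaches a non-malicious NE after finitely many moves.
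\end{theorem}

\begin{proof}
Suppose that it runs forever, and let $i$ be the last seller in the order who moves infinitely often. Discard a finite prefix of the run so that no seller after $i$ moves. In particular, the prices of $i$'s children are fixed.

Just before a move of $i$, all earlier sellers are content. Just after it, one of them is not, since someone other than $i$ moves next. A move affects no one but the mover and her neighbors, so $i$ has a parent $j$, and
\begin{equation}
\text{$j$ is content before each move of $i$, and is not content after it.}
\tag{$*$}
\end{equation}
Let $e=(i,j)$, and consider any move of $i$ except her first, from price $x$ to price $x'$.

\emph{The move lowers the price.} Suppose that $x'>x$. A raise by $i$ does not increase $j$'s revenue at any price, so by $(*)$ it must reduce $j$'s current revenue. Thus, at the current $p_j$, the edge $e$ is sold at $x$ and unsold at $x'$. The children's prices are fixed, so since $i$'s previous move her revenue from $x$ has not fallen and her revenue from $x'$ has not risen. As $x$ was a best reply then, it still earns at least as much as $x'$. But $x'>0$ makes $i$ content, so its revenue is maximal and positive. Hence $i$ was already content at $x$, a contradiction.

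\emph{The move does not make $e$ tight.} Suppose that it does. Since $x'<x$, the edge $e$ was unsold before the move, so $j$'s revenue at her current price $p_j$ grows by $p_j$. Her revenue at a price $y<p_j$ grows by at most $y$. At a price $y>p_j$ it does not change, because $e$ remains unsold there. So $j$ stays content, contradicting $(*)$.

Therefore $x'$ is $0$ or the slack of $i$ on an edge to a child. These prices form a fixed finite set, in which the price of $i$ cannot decrease forever.
\end{proof}

Trees have arboricity $1$, so Theorems~\ref{thm:main} and~\ref{thm:trees} together bound their price of stability.

\begin{corollary}
From any prices on a tree of maximum degree $d$, best replies can reach a NE with revenue at least $W/(1+H_d)$.
\end{corollary}

\appendix

\section{Hyper-graphs}
\label{app:hyper}

Now let each buyer $e$ be a non-empty set of sellers, with repetitions allowed. The hyper-edge $e$ is sold if $\sum_{j\in e}p_j\le v_e$, and the slack of $i\in e$ on it is $v_e-\sum_{j\in e\setminus\{i\}}p_j$. The degree of a seller is the number of hyper-edges that contain her. As in~\cite{BBN16}, a family of hyper-edges is a \emph{forest} if its \emph{incidence graph}, which joins each hyper-edge to its sellers, has no cycle. Arboricity is defined as before.

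Theorem~E.1 of~\cite{BBN16} gives the factor $e_{\max}(w+1+\log d)$, where $e_{\max}$ is the largest size of a hyper-edge. The dependence on $e_{\max}$ can be removed.

\begin{theorem}
Every non-malicious NE in a hyper-graph of arboricity $w$ and maximum degree $d$ satisfies $W\le (w+H_d)\,r$.
\end{theorem}

\begin{proof}
Partition the hyper-edges into $w$ forests, and root each component of each incidence graph at a seller. Every hyper-edge $e$ then has one parent $i\in e$, and its other sellers are its children. Write
\[
v_e=\sum_{j\in e\setminus\{i\}}p_j+\Bigl(v_e-\sum_{j\in e\setminus\{i\}}p_j\Bigr),
\]
and sum over $e$. A seller is a child of at most one hyper-edge per forest, so the first terms total at most $w\sum_j p_j\le wr$. The second terms are slacks of parents. The $k$-th largest of those of seller $i$ is at most $r_i/k$, since otherwise she would gain by posting it as her price. So the second terms total at most $H_d\,r$.
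\end{proof}

\begin{thebibliography}{9}

\bibitem{BBN16}
Moshe Babaioff, Liad Blumrosen, and Noam Nisan.
\newblock Networks of complements.
\newblock In {\em ICALP 2016}, LIPIcs 55, pages 140:1--140:14, 2016. arXiv:1605.00136.

\bibitem{BBN17}
Moshe Babaioff, Liad Blumrosen, and Noam Nisan.
\newblock Selling complementary goods: Dynamics, efficiency and revenue.
\newblock In {\em ICALP 2017}. arXiv:1706.00219.

\bibitem{BLN13}
Moshe Babaioff, Brendan Lucier, and Noam Nisan.
\newblock Bertrand networks.
\newblock In {\em ACM EC 2013}. arXiv:1304.6806.

\bibitem{CR08}
Shuchi Chawla and Tim Roughgarden.
\newblock Bertrand competition in networks.
\newblock In {\em SAGT 2008}.

\bibitem{Cournot}
Antoine Augustin Cournot.
\newblock {\em Recherches sur les principes math\'ematiques de la th\'eorie des richesses}.
\newblock 1838.

\bibitem{GHKSW06}
Andrew V. Goldberg, Jason D. Hartline, Anna R. Karlin, Michael Saks, and Andrew Wright.
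\newblock Competitive auctions.
\newblock {\em Games and Economic Behavior}, 55(2):242--269, 2006.

\bibitem{HHT14}
Jason Hartline, Darrell Hoy, and Sam Taggart.
\newblock Price of anarchy for auction revenue.
\newblock In {\em ACM EC 2014}. arXiv:1404.5943.

\bibitem{ST13}
Vasilis Syrgkanis and \'Eva Tardos.
\newblock Composable and efficient mechanisms.
\newblock In {\em STOC 2013}.

\end{thebibliography}

\end{document}
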